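\documentclass[11pt, letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\epsilon{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\st}{{s\setminus t}}
\newcommand{\one}{\mathbf{1}}

\title{The Complexity of Bayesian Bargaining for Revenue Shares\\ on Tree Trading Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study trees in which a seller reaches buyers through intermediaries, and the revenue share on each edge is negotiated {\em before} the buyers' values are drawn. For known values, Ghosh, Kale, Lang and Moseley (2013) showed that the egalitarian bargaining equations have a unique solution, which can be computed efficiently to high precision. They left the Bayesian problem open. We formulate its equations and determine their complexity. (i) A fixed point always exists, but need not be unique. (ii) With independent values there is a polynomial-time approximation scheme on {\em every} tree, and its output has nearly the welfare of the best exact fixed point. (iii) Inverse-polynomial accuracy is PPAD-complete, even with independent values and no intermediaries. (iv) With correlated values, constant accuracy is already PPAD-complete under the PCP-for-PPAD conjecture, a proof of which was recently announced. The main step in (iii) is to encode an arbitrary sparse game in nothing more than the order of the buyers' possible values.
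\end{abstract}

\section{Introduction}

In an ad exchange, a publisher reaches advertisers through chains of intermediaries, and every link in a chain carries a negotiated revenue share. Ghosh, Kale, Lang and Moseley~\cite{GKLM} modeled such a market as a rooted tree and asked which shares are consistent with egalitarian bargaining~\cite{Kalai} on all edges at once. For one impression with known values they gave a complete answer. The bargaining equations have a unique fixed point, it is efficient, and binary search finds it.

A revenue share, however, is a standing contract. It is agreed once and then applied to a stream of impressions whose values vary. The last section of~\cite{GKLM} therefore asks how to solve the bargaining equations when the leaves carry {\em distributions} of values, and expects this to be very difficult. The deterministic analysis does break down at its first step. That analysis reduces the tree to one path, because agents who lose pass up everything. With random values every buyer may win some of the time, and the shares on all branches interact.

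In this paper we determine how well the Bayesian equations can be solved in polynomial time. The answer depends on whether the values are independent.

\paragraph{Overview of Results.}
On each edge we equate the expected gains of the two endpoints (Section~\ref{sec:bargaining}). An {\em $\epsilon$-fixed point} is a vector of shares for which the errors in these equations, {\em summed over all edges}, are at most $\epsilon$ times the optimal welfare $\OPT$. We prove the following for trees with $n$ nodes.
\begin{enumerate}
\itemsep-2pt
\item {\em Existence:} A fixed point always exists, and finding an $\epsilon$-fixed point is in PPAD. Uniqueness and efficiency can both fail (Section~\ref{sec:existence}).
\item {\em Approximation scheme:} With independent values, an $\epsilon$-fixed point can be found in polynomial time for every fixed $\epsilon$, whatever the depth and degrees of the tree. Its welfare is at least that of every exact fixed point, less $\epsilon\,\OPT$ (Theorem~\ref{thm:ptas}).
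\item {\em Hardness with independent values:} For $\epsilon=1/\mathrm{poly}(n)$ the problem is PPAD-complete, even on a star. So no such scheme is fully polynomial unless all of PPAD can be solved in polynomial time (Theorem~\ref{thm:hard}).
\item {\em Hardness with correlated values:} Under the PCP-for-PPAD conjecture, the problem is PPAD-complete for a constant $\epsilon$. So independence cannot be dropped from the scheme (Theorem~\ref{thm:corr}).
\end{enumerate}
The first three results do not use that conjecture.

\paragraph{Techniques.}
The algorithm guesses a constant number of quantiles of the winning bid. Relative to these, a subtree is described by a short vector that is additive over its leaves, which permits dynamic programming. The resulting errors can be charged to the agents' payoffs. Since payoffs sum to at most $\OPT$, the errors do not grow with the depth.

The difficulty in the hardness proof is that independence leaves no way to connect chosen pairs of buyers. A buyer is affected by everyone it outbids, always in the same direction, and only weakly if positive values are rare. We represent a variable by a large {\em team} of buyers with two sides. Near-ties between the sides are tuned so that, to leading order, the sides can move freely in opposite directions. The weak interactions then decide where the team stops. Unwanted interactions cancel between the sides, and the order of the values can be chosen to leave any prescribed sparse matrix.

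\paragraph{Related work.}
We know of no earlier result on the Bayesian problem of~\cite{GKLM}. In the network bargaining model of Kleinberg and Tardos~\cite{KT}, edge values are known, and balanced outcomes can be computed in polynomial time and reached by local dynamics~\cite{Azar}.

The closest work in method concerns auctions. Equilibrium computation is PPAD-hard for second-price pacing with an explicit list of goods~\cite{CKK}, and for first-price auctions with subjective~\cite{FGHLP} or correlated~\cite{CCCPS} priors. In these settings the input can specify who competes with whom. For first-price auctions with independent values, Chen and Peng~\cite{CP} prove hardness when the input includes a three-way tie-breaking rule, and give an approximation scheme for uniform tie-breaking. We share with them the idea of making positive bids rare and expanding to first order. Their reduction stores the hard instance in the tie-breaking rule, whereas in our model ties have probability zero. We reduce from the games of Rubinstein~\cite{Rub}.

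Our algorithm follows a known pattern: summarize independent random variables by a low-dimensional signature and search over signatures~\cite{DP,LY,FLX}. We combine this with dynamic programming for equilibria on trees~\cite{KLS}. What is specific to our problem is the choice of signature and the bound on the total error.

\section{Model}
\label{sec:model}

The network is a rooted tree $T$ with $n$ nodes. The root $r$ is the seller and the set $L$ of leaves consists of the buyers. Whenever $t$ is a non-root node, $s$ denotes its parent, and $x_t\in(0,1]$ is the share that $t$ passes to $s$. We put $x_r=0$. A {\em star} is a tree with no intermediaries.

Given values $v_l\ge0$, the value reaching a node is defined by $w_l=v_l$ at leaves and by $w_s=\max_t x_tw_t$, over the children $t$ of $s$, elsewhere. We write $w_\st$ for this maximum with $t$ omitted; an empty maximum is $0$. The item follows the best offers down from the root, and is unsold if all values are zero. Let $W_t$ be the event that $t$ is on the winning path. Node $t$ earns $(1-x_t)w_t$ on $W_t$ and nothing otherwise.

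A {\em histogram} is a distribution given by a bin width $a>0$, the probability of the value $0$, and the list of probabilities of the bins $(0,a],(a,2a],\dots$, within each of which it is uniform. An instance consists of $T$ and a list of impression {\em types} with their probabilities. Given the type, the values are independent, each with its own histogram. All numbers are rational. The values are {\em independent} if there is one type; in general they are {\em correlated}.

Let $\Lambda$ be the largest number of bins in a histogram, which is at most the input size. Given the type, $\ln v_l$ has density at most $\Lambda$ on the event $v_l>0$. In particular, ties between positive offers have probability zero. We write $\E[Y;W]$ for $\E[Y\one_W]$, assume $\OPT=\E[\max_l v_l]>0$, and let $\Wel(x)$ be the expected value of the winning buyer.

\section{Bayesian Bargaining on Trees}
\label{sec:bargaining}

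\paragraph{Bargaining equations.}
For known values, the equation of~\cite{GKLM} on the edge $(t,s)$ equates the gains of the child and the parent:
\begin{equation}\label{eq:det}
(1-x_t)w_t=(1-x_s)\bigl(\max(x_tw_t,w_\st)-w_\st\bigr).
\end{equation}
These gains are received only if the sale uses the edge. When the share is fixed in advance, equality of expected gains therefore reads $U_t=\Delta_t$, where
\begin{equation}\label{eq:bayes}
U_t=\E[(1-x_t)w_t;W_t],\qquad \Delta_t=(1-x_s)\,\E[x_tw_t-w_\st;W_t].
\end{equation}

{\bf Note:} The Bayesian equations are not written out in~\cite{GKLM}. That paper observes that the event $W_t$ can be ignored for known values, since at its fixed point both sides of~\eqref{eq:det} vanish off the winning path. With random values, ignoring it would credit agents with sales that do not occur. We retain the convention of~\cite{GKLM} that the parent's outside option is $w_\st$. On a star no convention is involved: $U_t$ and $\Delta_t$ are exactly the expected payoffs that the buyer and the seller lose if their edge is deleted. All our hard instances are stars.

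\paragraph{Margins.}
Define {\em markups} by $c_r=1$ and $c_t=c_s/x_t$, and {\em margins} by $m_r=1$ and $m_t=c_t-c_s$. The margins determine the shares. Buyer $l$ makes the {\em bid} $b_l=v_l/c_l$ to the seller, and the highest bid wins. For a set $X$ of leaves let $M_X=\max_{l\in X}b_l$. As such a subscript, $t$ stands for the leaves below $t$, and $\st$ for those below $s$ but not below $t$. Since $w_t=c_tM_t$,
\begin{equation}\label{eq:margins}
U_t=m_tR_t,\quad \Delta_t=m_s(R_t-S_t),\quad\text{where}\quad R_t=\E[M_t;W_t],\quad S_t=\E[M_\st;W_t].
\end{equation}

We have $0\le S_t\le R_t$. So if $t$ wins with positive probability, its equation forces $0\le m_t\le m_s$. This is the bound $x_t\ge1/(2-x_s)$, which also holds at the fixed point of~\cite{GKLM}. Call $x$ {\em admissible} if the bound holds on every edge. This excludes solving an equation by cutting off a subtree with a share near zero. Put
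\[
\err(x)=\sum_{t\ne r}|U_t-\Delta_t|.
\]
An admissible $x$ is a {\em fixed point} if $\err(x)=0$, and an {\em $\epsilon$-fixed point} if $\err(x)\le\epsilon\,\OPT$. This is more demanding than the approximation in~\cite{GKLM}, which allows that much error on each edge.

\section{Existence of Fixed Points}
\label{sec:existence}

The two statements in this section are proved in Appendix~\ref{app:existence}.

\begin{lemma}\label{lem:basic}
Admissible shares have the following properties.
\begin{enumerate}
\itemsep-2pt
\item For every event $W$, $\sum_{t\ne r}m_s\,\E[M_t;W_t\cap W]\le\E[\max_lv_l;W]$. Also $\Wel=\sum_lc_lR_l=\sum_tm_tR_t$.
\item If each margin changes by at most $\tau$, then each $R_t$ and $S_t$ changes by at most $5n^3\Lambda\tau\,\OPT$. Hence $\err$ and $\Wel$ change by $O(n^4\Lambda\tau)\,\OPT$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Existence]\label{thm:exist}
Every instance has a fixed point, and finding an $\epsilon$-fixed point is in PPAD.
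\end{theorem}

Uniqueness and efficiency fail already for two independent, identical buyers. Let each value be $0$ with probability $1/2$ and uniform on $[9,11]$ otherwise. With shares $(5/8,1/2)$, buyer 1 wins whenever its value is positive. Then $U_1=\Delta_1=15/8$ and $U_2=\Delta_2=5/4$. So this is a fixed point at which the lower value sometimes wins, and $(1/2,5/8)$ is another.

\section{Approximation with Independent Values}
\label{sec:ptas}

Assume the values are independent and scale them so that $\OPT=1$. Let $\delta$ be a small constant multiple of $\epsilon$, with $1/\delta$ an integer.

We first attach to the root a {\em phantom} leaf with margin $0$, no equation, and an independent value uniform on $[0,\delta/n]$. This changes each $R_t$ and $S_t$ by at most $\delta/n$, and so changes $\err$ and $\Wel$ by $O(\delta)$. In this section and Appendix~\ref{app:ptas}, $L$ includes the phantom. Write $F_X$ for the distribution function of $M_X$, and $F=F_L$. Thanks to the phantom, $F$ is continuous and $F(0)=0$.

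Let $K=\lceil(2/\delta)\ln(1/\delta)\rceil$. Thresholds $0<\theta_0<\dots<\theta_{K-1}<\theta_K=\infty$ {\em fit} the shares $x$ if $F(\theta_0)>0$ and
\[
\delta/2\le\ln F(\theta_k)-\ln F(\theta_{k-1})\le2\delta\qquad(1\le k\le K).
\]
Call $I_k=(\theta_{k-1},\theta_k]$ the $k$th {\em cell}. The {\em sketch} of a leaf $l$ consists of the numbers
\[
h_l(k)=\ln\frac{F_l(\theta_k)}{F_l(\theta_{k-1})},\qquad
\mu_l(k)=\frac{\E[b_l;b_l\in I_k]}{F_l(\theta_k)},\qquad
g_l(j)=\min\Bigl\{\ln\frac{F_l(\theta_0)}{F_l(j\delta\theta_0)},\ \ln\frac1\delta\Bigr\}
\]
for $1\le k\le K$ and $1\le j\le1/\delta$. The sketch $(h_X,\mu_X,g_X)$ of a set of leaves is the sum of their sketches. From sketches we compute
\begin{gather*}
\pi_k=e^{-\sum_{i>k}h_L(i)}=F(\theta_k),\qquad
\nu_X=\delta\theta_0\sum_{j=1}^{1/\delta}\bigl(1-e^{-g_X(j)}\bigr),\\
\hat e_X(k)=e^{-\sum_{i\le k}h_X(i)}\,\nu_X+\sum_{j=1}^ke^{-\sum_{j<i\le k}h_X(i)}\,\mu_X(j),\\
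\hat R_t=\sum_{k=1}^K\pi_k\,\mu_t(k),\qquad
\hat S_t=\sum_{k=1}^K\pi_k\,h_t(k)\,\hat e_\st(k-1).
\end{gather*}
Here $\hat e_X(k)$ estimates $\E[M_X\mid M_X\le\theta_k]$. The estimates on an edge depend only on the sketches of its two endpoints and of the root.

\begin{lemma}\label{lem:sketch}
If $x$ is admissible and the thresholds fit $x$, then, with absolute implied constants,
\[
\err(x)=\sum_t\bigl|m_t\hat R_t-m_s(\hat R_t-\hat S_t)\bigr|+O(\delta),\qquad
\Wel(x)=\sum_lc_l\hat R_l+O(\delta).
\]
The first sum is over all nodes other than the root and the phantom.
\end{lemma}

The algorithm enumerates the thresholds and the sketch of the root, and minimizes the estimated error by dynamic programming. Appendix~\ref{app:ptas} proves the lemma and the following theorem.

\begin{theorem}[Approximation scheme]\label{thm:ptas}
There is a deterministic algorithm that, given $\epsilon\in(0,1/2)$ and an instance of size $I$ with independent values, runs in time $(I/\epsilon)^{O(\epsilon^{-1}\log(1/\epsilon))}$ and outputs an $\epsilon$-fixed point $x$. Moreover, $\Wel(x)\ge\Wel(x^\star)-\epsilon\,\OPT$ for every fixed point $x^\star$.
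\end{theorem}

\section{Hardness of Computing Fixed Points}
\label{sec:hard}

\subsection{Preliminaries}

\paragraph{The source problem.}
Consider polymatrix games of degree at most three, with two actions per player and payoffs in $[0,1]$. Rubinstein~\cite[Theorem 1]{Rub} proved that for some constant $\epsilon_0>0$ it is PPAD-hard to find a mixed profile in which every player has regret at most $\epsilon_0$. The {\em PCP-for-PPAD conjecture}~\cite{BPR}, in the form we need, says that for some constants $\epsilon_0,\delta_0>0$ this remains PPAD-hard when a $\delta_0$ fraction of the players is exempt. A proof of the conjecture has been announced in~\cite{OAI}; we keep it as an explicit hypothesis.

Encode the mixed action of player $k$ by $u_k\in[-1,1]$, where $u_k=1$ is the first action. The advantage of the first action is an affine function of $u$. Multiply its coefficients by $1/\eta$, for a small constant $\eta$, and round them to integers. This gives a function $(q+Au)_k$, where $q$ and $A$ have bounded integer entries, and $A$ has zero diagonal and at most three nonzero entries in each row and column. Call $k$ {\em satisfied} if
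\[
(q+Au)_k>\eta\ \Rightarrow\ u_k\ge1-\eta,\qquad (q+Au)_k<-\eta\ \Rightarrow\ u_k\le-1+\eta.
\]
A satisfied player has regret $O(\eta)$. So it is PPAD-hard to satisfy all players, and under the conjecture it is PPAD-hard to satisfy all but a $\delta_0$ fraction. Players whose row and column in $A$ both vanish are trivial to satisfy, and we remove them.

\paragraph{Stars.}
Our instances have buyers $1,\dots,N$ with values $v_i=\kappa_iB_i$, where $B_i$ is a random {\em base value} and $\kappa_i$ is a number near $2$. Put $z_i=\kappa_ix_i$, so that buyer $i$ bids $z_iB_i$. The quantities
\[
V_i(z)=\E[B_i;W_i],\qquad S_i(z)=\E\Bigl[\max_{j\ne i}z_jB_j;W_i\Bigr]
\]
do not depend on $\kappa$. We have $U_i=(\kappa_i-z_i)V_i$ and $\Delta_i=z_iV_i-S_i$, so the residual of equation $i$ is
\begin{equation}\label{eq:G}
G_i=U_i-\Delta_i=(\kappa_i-2z_i)V_i+S_i.
\end{equation}
Both reductions use small parameters $p$ and $\omega$ and {\em biases} $\gamma_i$. Once the base values are chosen, we compute $V_i(\one)$ and $S_i(\one)$ exactly, as in Appendix~\ref{app:existence}, and set
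\begin{equation}\label{eq:kappa}
\kappa_i=2-S_i(\one)/V_i(\one)+\omega p^2\gamma_i.
\end{equation}
Without the biases, $z=\one$ would solve all the equations. We measure deviations from it by $\xi_i=(z_i-1)/\omega$.

A base value is {\em narrow at level $H$} if it is uniform on $[H(1-\omega^2),H(1+\omega^2)]$, and {\em wide at level $H$} if it is uniform on $[H(1-2\omega),H(1+2\omega)]$. The levels and $1/\omega$ will be polynomially bounded integers. Hence $v_i$ is a histogram with polynomially many bins of width $\kappa_i\omega^2$.

\paragraph{Teams.}
Player $k$ is represented by a {\em team} of $2n_k$ buyers. Each buyer $i$ has a sign $\sigma_i=\pm1$, and the team has two {\em sides}, consisting of $n_k$ buyers of each sign. Let $\clip(y)$ be $y$ truncated to $[-2,2]$. For $i$ in team $k$ put
\[
\psi_i=\frac1{n_k}\sum_j\clip(\xi_i-\xi_j),
\]
where $j$ ranges over the opposite side of the team. We {\em decode} $u_k$ as the average of $\xi_i$ over the positive side, truncated to $[-1,1]$.

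\begin{lemma}\label{lem:decode}
Put $\phi_i=2\xi_i-\psi_i$, and suppose $|\phi_i|\le\phi$ throughout team $k$. Then $\xi_i=\sigma_iu_k+O(\phi)$ and $\psi_i=2\sigma_iu_k+O(\phi)$ on the team. If the sum $\sum_i\sigma_i\phi_i$ over the team is positive, then $u_k\ge1-O(\phi)$. If it is negative, then $u_k\le-1+O(\phi)$.
\end{lemma}

It therefore suffices to make this signed sum approximately a positive multiple of $(q+Au)_k$. The lemmas of this section are proved in Appendix~\ref{app:hard}.

\subsection{Independent Values}

\paragraph{The order of the buyers.}
Let $J=\sum_{k,k'}|A_{kk'}|$, $Q=24J$ and $N=4QJ$. Divide $1,\dots,N$ into $J$ consecutive {\em blocks} of length $4Q$, and give $|A_{kk'}|$ blocks to each ordered pair $(k,k')$. In such a block, with $\sigma$ the sign of $A_{kk'}$, the four consecutive quarters receive the teams and signs
\[
(k,-1),\qquad(k',-\sigma),\qquad(k',\sigma),\qquad(k,+1).
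\]
Buyer $i$ will be affected by every buyer $j<i$, with a weight proportional to $j$. So the net effect of team $k'$ on team $k$ is measured by
\[
C_{kk'}=\sum_{i\in\text{team }k}\ \sum_{j\in\text{team }k',\ j<i}\sigma_i\sigma_j\,j.
\]

\begin{lemma}\label{lem:order}
We have $C_{kk'}=Q^3A_{kk'}$ for $k\ne k'$, and $C_{kk}\ge4n_k$.
\end{lemma}

\paragraph{The distributions.}
Let $p=N^{-C_0}$ for a large integer constant $C_0$, and let $\omega=p^6$. The notation $O^*(\cdot)$ hides a factor polynomial in $N$ that does not depend on $C_0$. Thus any quantity that is $O^*(p)$ can be made smaller than any given inverse polynomial in $N$. For $i$ in team $k$ define
\[
d_k=\frac{C_{kk}}{4n_k}\ge1,\qquad\lambda_k=1-p^2d_k,\qquad\gamma_i=\frac{\sigma_iQ^3q_k}{2n_k},\qquad\alpha_i=p^2\sum_{j<i}j.
\]
The base values are independent. Each is a mixture of the following components, with the remaining probability at zero.
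\begin{enumerate}
\itemsep-2pt
\item {\em Low component.} With probability $p$, $B_i$ is narrow at level $i$.
\item {\em Duels.} Every pair $e=\{i,j\}$ in a team $k$ with $\sigma_i=1$ and $\sigma_j=-1$ has its own integer level $H_e\in(N,N^2]$. With probability $p^3$, $B_i$ is narrow at $H_e$. With probability $4\lambda_kp^3/(n_kH_e)$, $B_j$ is wide at $H_e$.
\item {\em High component.} With probability $\beta_ip^3/i$, where $\beta_i=1-\alpha_i-pi(1-p)^{N-i}$, $B_i$ is narrow at level $i/p^3$.
\end{enumerate}
The low components transmit the matrix $C$. The duels produce the terms $\psi_i$, and weakening them by the factor $\lambda_k$ cancels the diagonal of $C$. The high components normalize $V_i$.

\begin{lemma}\label{lem:linear}
If $x$ is admissible and $|G_i|\le p^9$ for all $i$, then $\|\xi\|_\infty=O(1)$, and for every $i$ in team $k$,
\[
2\xi_i-\psi_i=p^2\Bigl(\gamma_i-d_k\psi_i+\sum_{j<i}j\,\xi_j\Bigr)+O^*(p^3).
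\]
\end{lemma}

With random values, a buyer can gain by offering a larger share, since it then wins more often. In general, then, a share that equalizes the two gains need not be Pareto optimal for the pair. The next lemma shows that our hardness does not come from such shares.

\begin{lemma}\label{lem:pareto}
In this instance, $x\in(0,1]^N$ is a fixed point if and only if each $x_i$ maximizes $\min(U_i,\Delta_i)$ over $(0,1]$, given the other shares. In that case the maximizers are unique, and hence Pareto optimal.
\end{lemma}

\begin{theorem}[Independent values]\label{thm:hard}
There is a constant $C_1$ such that finding an $n^{-C_1}$-fixed point is PPAD-complete, even for stars with independent values that have the property in Lemma~\ref{lem:pareto}.
\end{theorem}

\begin{proof}
Membership is Theorem~\ref{thm:exist}. In our instance $\OPT\le\sum_i\E v_i\le3N$, so Lemma~\ref{lem:linear} applies to every $(p^9/3N)$-fixed point. Lemma~\ref{lem:decode} then applies to all teams with $\phi=O^*(p^2)$. Substituting its estimates for $\xi_j$ and $\psi_i$ into Lemma~\ref{lem:linear} gives
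\[
\sum_{i\in\text{team }k}\sigma_i\phi_i=p^2\Bigl(Q^3q_k-4n_kd_ku_k+\sum_{k'}C_{kk'}u_{k'}\Bigr)+O^*(p^3)=p^2Q^3(q+Au)_k+O^*(p^3),
\]
by Lemma~\ref{lem:order}. If $|(q+Au)_k|>\eta$ and $C_0$ is large, this sum has the sign of $(q+Au)_k$. By Lemma~\ref{lem:decode}, every player is satisfied.
\end{proof}

\subsection{Correlated Values}

With many types, each interaction can be given a type of its own. Teams of two then suffice, and $p$ can be a constant. Appendix~\ref{app:corr} shows that a badly violated equation disturbs only a bounded number of players, which gives the following.

\begin{theorem}[Correlated values]\label{thm:corr}
There is a constant $\epsilon>0$ such that, for stars with correlated values, it is PPAD-hard to find admissible shares that satisfy every equation within $\epsilon\,\OPT/n$. Under the PCP-for-PPAD conjecture, there is a constant $\epsilon>0$ for which finding an $\epsilon$-fixed point of such a star is PPAD-complete.
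\end{theorem}

\section{Further Directions}

Our hard instances have one node of large degree, and we do not know whether trees of bounded degree admit a fully polynomial scheme. Our algorithm makes the error in the equations small. It does not guarantee closeness to an exact fixed point, or Pareto optimality on each edge, and it would be useful to know which distributions allow these stronger guarantees. We also do not know whether the dependence on $\epsilon$ can be moved out of the exponent of the input size. The questions of~\cite{GKLM} about several sellers and general acyclic networks are not addressed here.

\appendix

\section{Proof of Existence}
\label{app:existence}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
When $l$ wins, every node $t$ on its path has $M_t=b_l$. The margins on the path are nonnegative and sum to $c_l$, and $c_lb_l=v_l$. Taking expectations gives part 1.

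For part 2, each $c_l\ge1$ changes by at most $n\tau$, and hence so do $1/c_l$ and $\ln c_l$. If the winner is the same before and after the change, the random variables defining $R_t$ and $S_t$ change by at most $n\tau\max_lv_l$. If the winner changes from $l$ to $l'$, they change by at most $v_l+v_{l'}$. In that case both values are positive, and $\ln v_l-\ln v_{l'}$ lies in a fixed interval of length at most $2n\tau$. Given the type and either one of the two values, this has probability at most $2n\tau\Lambda$. So each ordered pair $(l,l')$ contributes at most $4n\tau\Lambda\,\OPT$, and summing gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
A vector $\rho\in[0,1]^{n-1}$ defines admissible margins by $m_t=\rho_tm_s$. Put
\[
f_t(\rho)=\Bigl(1-\frac{R_t}{\OPT}\Bigr)\rho_t+\frac{R_t-S_t}{\OPT}.
\]
Since $0\le S_t\le R_t\le\OPT$, the map $f$ takes the cube to itself. By Lemma~\ref{lem:basic} it is Lipschitz with constant $\mathrm{poly}(n,\Lambda)$. By~\eqref{eq:margins},
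\[
\Delta_t-U_t=m_s\,\OPT\,(f_t(\rho)-\rho_t).
\]
Brouwer's theorem now gives a fixed point. Moreover, any $\rho$ with $\|f(\rho)-\rho\|_\infty\le\epsilon/n$ gives an $\epsilon$-fixed point.

Within a type, write $F_X$ for the distribution function of $M_X$, and let $X=\st$. A leaf $l$ below $t$ contributes to $R_t$ and $S_t$, respectively,
\[
\int_0^\infty b\,F_{L\setminus l}(b)\,dF_l(b)\qquad\text{and}\qquad
\int_0^\infty\Bigl(\int_0^by\,dF_X(y)\Bigr)F_{L\setminus(X\cup l)}(b)\,dF_l(b).
\]
The integrands are piecewise polynomial, with polynomially many pieces and degree $O(n)$. So $R_t$ and $S_t$, and likewise $\OPT$, can be computed exactly in polynomial time. Finally, for a polynomial-time computable map of a cube to itself with a given Lipschitz bound, finding a point that moves by at most a given amount is in PPAD~\cite{Pap,EY}.
\end{proof}

\section{Proofs for the Approximation Scheme}
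\label{app:ptas}

If the thresholds fit $x$, then $\delta^5\le F(\theta_0)\le\delta$ by the choice of $K$. Also $\Pr[M_r>\theta_{K-1}]=\Omega(\delta)$, so $\theta_{K-1}=O(1/\delta)$ by Markov's inequality.

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Let $R_t^0=\E[M_t;W_t,\,M_r\le\theta_0]$.

{\em The highest bid.} For every set $X$ we have $h_X(k)\le h_L(k)\le2\delta$, so $F_X(\theta_{k-1})\ge e^{-2\delta}F_X(\theta_k)$. For $l\in X$, independence therefore gives
\begin{equation}\label{eq:cell}
\begin{split}
e^{-2\delta}F_X(\theta_k)\mu_l(k)&\le\E[b_l;\,b_l\in I_k,\,M_{X\setminus l}\le\theta_{k-1}]\\
&\le\E[b_l;\,b_l\in I_k,\,b_l=M_X]\le F_X(\theta_k)\mu_l(k).
\end{split}
\end{equation}
Take $X=L$ and sum over $k$ and the leaves below $t$. This gives $e^{-2\delta}\hat R_t\le R_t-R_t^0\le\hat R_t$.

{\em Conditional maxima.} For $0\le k<K$ let $e_X(k)=\E[M_X\mid M_X\le\theta_k]$. We have
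\[
e_X(0)=\int_0^{\theta_0}\bigl(1-F_X(b)/F_X(\theta_0)\bigr)\,db.
\]
The integrand is monotone with values in $[0,1]$, so its Riemann sum at the points $j\delta\theta_0$ has error at most $\delta\theta_0$. The numbers $F_X(j\delta\theta_0)/F_X(\theta_0)$ and $e^{-g_X(j)}$ are equal unless some $g_l(j)$ was truncated, in which case both are at most $\delta$. Thus $|e_X(0)-\nu_X|\le2\delta\theta_0$. Next,
\[
F_X(\theta_k)\,e_X(k)=F_X(\theta_0)\,e_X(0)+\sum_{j=1}^k\E[M_X;M_X\in I_j].
\]
By~\eqref{eq:cell}, the $j$th summand is $(1+O(\delta))F_X(\theta_j)\mu_X(j)$. Since $e_X(k)\le\theta_k$, we obtain $\hat e_X(k)=e_X(k)+O(\delta\theta_k)$.

{\em The outside option.} Fix a leaf $l$ below $t$ and a cell $I_k$. Let $W$ be the event that $l$ wins with a bid in $I_k$. Let $W'\subseteq W$ be the event that $b_l\in I_k$ and all other bids are at most $\theta_{k-1}$. On $W$ we have $M_\st\le b_l$, so~\eqref{eq:cell} gives $\E[M_\st;W\setminus W']\le2\delta\pi_k\mu_l(k)$. By independence,
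\[
\E[M_\st;W']=\Pr[W']\,e_\st(k-1),\qquad
\Pr[W']=(e^{h_l(k)}-1)\pi_{k-1}=(1+O(\delta))\pi_kh_l(k).
\]
Also $\mu_l(k)\ge\theta_{k-1}(1-e^{-h_l(k)})\ge\theta_{k-1}h_l(k)/2$. Together these give
\[
\E[M_\st;W]=\pi_kh_l(k)\,\hat e_\st(k-1)+O(\delta\pi_k\mu_l(k)).
\]
Sum over $l$ and $k$, and note that the event $M_r\le\theta_0$ contributes at most $R_t^0$ to $S_t$. We have now shown that both $|R_t-\hat R_t|$ and $|S_t-\hat S_t|$ are at most $R_t^0+O(\delta R_t)$.

{\em Summing over the tree.} By $m_t\le m_s$ and Lemma~\ref{lem:basic}(1), the error in the estimate of $\err$ is at most a constant times
\[
\delta\,\E[\max_lv_l]+\E[\max_lv_l;M_r\le\theta_0].
\]
The same bound holds for the estimate of $\Wel$, because $c_lb_l=v_l$. The event $M_r\le\theta_0$ says that $v_l\le c_l\theta_0$ for each $l$. Conditioning on it keeps the values independent and makes each stochastically smaller. So the second term is at most $F(\theta_0)\,\E[\max_lv_l]=O(\delta)$.
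\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $\tau=(\delta/(n\Lambda))^{C}$ for a large integer constant $C$. The {\em grid} consists of the nonnegative multiples of $\tau$.

{\em Rounding.} Under fitting thresholds all sketch coordinates are at most $\mathrm{poly}(n/\delta)$, since $F_l(\theta_0)\ge\delta^5$. On nonnegative vectors of this size, the estimates of Section~\ref{sec:ptas} are $\mathrm{poly}(n/\delta)$-Lipschitz. We replace each coordinate of each leaf's sketch by a grid point within distance $\tau$, using a fixed rule. For a set of leaves we add the rounded sketches. Lemma~\ref{lem:sketch} remains true if $C$ is large.

Once the rounded $h_L$ is known, each leaf can also evaluate its own $c_l\hat R_l$. We round this number too and append it to the leaf's sketch as a {\em welfare coordinate}. A sketch now has $d=2K+1/\delta+1$ coordinates, and only $(n\Lambda/\delta)^{O(d)}$ rounded sketches need to be considered.

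{\em The algorithm.} Enumerate all choices of grid thresholds of size $O(1/\delta)$, and all candidates $\Sigma$ for the rounded sketch of $L$ whose $h$-coordinates lie in $[0.8\delta,1.2\delta]$. For each choice, consider the admissible grid margins for which all $F_l(\theta_0)>0$ and the rounded sketches sum to $\Sigma$. The thresholds fit all such margins. We find those of least estimated error as follows.

For a node $t$, let $\Theta_t(m,c,\zeta)$ be the least total estimated error on the edges below $t$, given that $t$ has margin $m$, markup $c$ and rounded sketch $\zeta$. For a leaf this is $0$ if $c$ produces the sketch $\zeta$, and $\infty$ otherwise. For an internal node $s$,
\[
\Theta_s(m,c,\zeta)=\min\sum_t\Bigl(\Theta_t(m_t,c+m_t,\zeta_t)+\bigl|m_t\hat R_t-m(\hat R_t-\hat S_t)\bigr|\Bigr).
\]
The sum is over the children of $s$. The minimum is over grid margins $m_t\le m$ and rounded sketches with $\sum_t\zeta_t=\zeta$. The phantom has a fixed sketch and no cost. The estimates for child $t$ are computed from $\zeta_t$, $\zeta-\zeta_t$ and $\Sigma$. So for fixed $(m,c,\zeta)$ the children interact only through the constraint $\sum_t\zeta_t=\zeta$, and we can process them one at a time, keeping a table indexed by the partial sum. The required minimum is $\Theta_r(1,1,\Sigma)$.

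Among all choices for which this minimum is at most $C'\delta$, for a suitable absolute constant $C'$, output one with the largest welfare coordinate. The running time is $(n\Lambda/\delta)^{O(d)}\,\mathrm{poly}(I)$. By Lemma~\ref{lem:sketch}, the output has error $O(\delta)$, and its welfare is within $O(\delta)$ of its welfare coordinate.

{\em Comparison with a fixed point.} Let $x^\star$ be any fixed point; one exists by Theorem~\ref{thm:exist}. Round its margins down to the grid. They remain admissible. By Lemma~\ref{lem:basic}(2), they have error $O(\delta)$ and welfare $\Wel(x^\star)+O(\delta)$.

For the rounded margins, choose thresholds with $F(\theta_k)=e^{-(K-k)\delta}\ge\delta^3$ for $k<K$. These thresholds are $O(1/\delta)$. They are at least $\delta^4/n$, because the phantom gives $F(b)\le nb/\delta$. As a function of $\ln b$, $F$ is $O(n\Lambda)$-Lipschitz. So after rounding the thresholds up to the grid, each $h_L(k)$ lies in $[0.9\delta,1.1\delta]$. The algorithm therefore considers these margins, and their estimated error is at most $C'\delta$. Hence it produces an output, with welfare at least $\Wel(x^\star)-O(\delta)$. Removing the phantom and taking $\delta/\epsilon$ small enough completes the proof.
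\end{proof}

\section{Proofs of Hardness for Independent Values}
\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
With $j$ ranging over one side, the function $y\mapsto2y-\frac1{n_k}\sum_j\clip(y-\xi_j)$ increases at rate at least $1$. So the $\xi_i$ on the other side differ from one another by at most $2\phi$. Since $\clip$ is odd, $\sum_i\psi_i=0$, and so the averages of $\xi$ on the two sides have sum at most $\phi$ in absolute value. Since $|\psi_i|\le2$, we have $|\xi_i|\le1+\phi/2$. These three facts give $\xi_i=\sigma_iu_k+O(\phi)$, and hence $\psi_i=2\sigma_iu_k+O(\phi)$. Finally,
\[
\sum_i\sigma_i\phi_i=\frac2{n_k}\sum_{\sigma_i=1,\ \sigma_j=-1}\bigl(\xi_i-\xi_j-\clip(\xi_i-\xi_j)\bigr).
\]
If this is positive, then $\xi_i-\xi_j>2$ for some pair, so $u_k\ge1-O(\phi)$. The negative case is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
The signs of a team sum to zero within each block. So the terms with $i$ in a later block than $j$ cancel, and we may treat each block separately.

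Consider a block given to $(k,k')$. In $C_{kk'}$, the index $i$ must lie in the last quarter. The indices in the third quarter sum to $Q^2$ more than those in the second. So the block contributes $\sigma Q^3$. In $C_{k'k}$, the index $j$ must lie in the first quarter, and the signs of the indices $i$ cancel. This proves the first claim.

Each of the two teams in a block occupies two intervals $a+1,\dots,a+Q$ and $a'+1,\dots,a'+Q$ with opposite signs, where $a'-a\ge Q$ and $a\le N-2Q$. The contribution to its diagonal entry is
\begin{align*}
\sum_{y=1}^Q\bigl((Q-y)(a'+y)-y(a+y)\bigr)&=(a'-a)\frac{Q(Q-1)}2-\frac{Q(Q+1)(Q+2)}6-aQ\\
&\ge\frac{Q^3}3-NQ=\frac{Q^3}6\ge4Q,
\end{align*}
where we used $N=Q^2/6$. The block contributes $Q$ to $n_k$, which proves the second claim.
\end{proof}

Lemmas~\ref{lem:linear} and~\ref{lem:pareto} both rest on the following estimates.

\paragraph{Crude bounds.}
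The second-highest base value has expectation at most $\sum_{i<j}\E\min(B_i,B_j)=O^*(p^2)$. Indeed, two high components occur together with probability $O(p^6)$ and have size $O^*(p^{-3})$. Any other pair of positive values has probability $O^*(p^2)$ and minimum $O^*(1)$. Also $\E B_i=1+O^*(p)$. If $z\in(0,3]^N$ and $z_i\ge1/2$, then $i$ wins whenever it is the only buyer in a high component. Hence for such $z$,
\begin{equation}\label{eq:crude}
V_i(z)=1+O^*(p),\qquad S_i(z)=O^*(p^2).
\end{equation}
In particular, $\kappa_i=2+O^*(p^2)$.

\paragraph{Bids near the base values.}
Let $Z=\{z:\|z-\one\|_\infty\le1/(10N^2)\}$. Distinct levels differ by a factor of at least $1+1/N^2$. So for $z\in Z$, a bid at a higher level beats a bid at a lower level. The highest occupied level holds either one buyer or the two members of a duel.

Let $\mathcal D_e$ be the event that both members of duel $e$ are at level $H_e$ and nobody is higher. For a duel in team $k$,
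\begin{equation}\label{eq:duel}
H_e\Pr[\mathcal D_e]=\frac{4\lambda_k\omega}{n_k}\bigl(1-O^*(p^3)\bigr).
\end{equation}
Let $\mathcal A_i$ be the event that $i$ is alone at the highest occupied level. These events do not depend on $z$. Put $D_i(z)=\E[\max_{j\ne i}z_jB_j;\mathcal A_i]$. On $Z$ we have
\begin{equation}\label{eq:split}
\begin{split}
V_i(z)&=\E[B_i;\mathcal A_i]+\sum_{e=\{i,j\}}\E[B_i;\,\mathcal D_e,\,z_iB_i>z_jB_j],\\
S_i(z)&=D_i(z)+\sum_{e=\{i,j\}}\E[z_jB_j;\,\mathcal D_e,\,z_iB_i>z_jB_j].
\end{split}
\end{equation}
Each sum has $n_k$ terms, and so is $O(\omega)$ by~\eqref{eq:duel}.

For $j<i$, the outcome in which $i$ and $j$ are in their low components and all other values are zero contributes $p^2(1-O^*(p))\,jz_j$ to $D_i$, with a coefficient independent of $z$. Every other contributing outcome has three positive values, or has two of which one is not low. These outcomes have probability $O^*(p^3)$. Treating two simultaneous high components as before, we see that they contribute $O^*(p^3)$ to the expectation of the second-highest base value. Therefore
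\begin{equation}\label{eq:D}
D_i(\one)=\alpha_i+O^*(p^3),\qquad
D_i(z)-D_i(\one)=p^2\sum_{j<i}j(z_j-1)+O^*(p^3)\|z-\one\|_\infty.
\end{equation}
Up to $O^*(p^3)$, the low, duel and high components of $i$ contribute $pi(1-p)^{N-i}$, $0$ and $\beta_i$ to $V_i$. So throughout $Z$,
\begin{equation}\label{eq:V}
V_i(z)=1-\alpha_i+O^*(p^3),\qquad\text{and}\qquad\kappa_i-1=1-\alpha_i+O^*(p^3).
\end{equation}

\paragraph{Localization.}
By~\eqref{eq:kappa} and~\eqref{eq:split}, $(\kappa_i-2)V_i(z)=-D_i(\one)+O(\omega)$ on $Z$. Hence
\begin{equation}\label{eq:Gcrude}
G_i=2(1-z_i)V_i+D_i(z)-D_i(\one)+O(\omega).
\end{equation}
The function $D_i$ is nondecreasing and homogeneous of degree one. If $z_i=1-y$ is the smallest coordinate and $y>0$, then $D_i(z)\ge(1-y)D_i(\one)$, and so $G_i\ge y-O(\omega)$. If $z_i=1+y$ is the largest coordinate and $y>0$, then likewise $G_i\le-y+O(\omega)$. Thus for $z\in Z$,
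\begin{equation}\label{eq:local}
\max_iG_i\le\omega\ \Rightarrow\ \min_iz_i\ge1-O(\omega),\qquad
\min_iG_i\ge-\omega\ \Rightarrow\ \max_iz_i\le1+O(\omega).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Admissibility gives $z_i\in[\kappa_i/2,\kappa_i]$. By~\eqref{eq:G} and~\eqref{eq:crude},
\[
z_i=\frac{\kappa_i}2+\frac{S_i-G_i}{2V_i}=1+O^*(p^2).
\]
So $z\in Z$, and~\eqref{eq:local} gives $\|\xi\|_\infty=O(1)$.

Condition on $\mathcal D_e$, with narrow member $i$ and wide member $j$. Write $B_j=H_e(1+\omega Y)$, where $Y$ is uniform on $[-2,2]$. Then $i$ wins when $Y<\xi_i-\xi_j+O(\omega)$, which has probability
\[
\tfrac12+\tfrac14\clip(\xi_i-\xi_j)+O(\omega).
\]
By complementation, the same formula holds with $i$ and $j$ exchanged. Both base values and both bids are $H_e(1+O(\omega))$. From~\eqref{eq:duel}, \eqref{eq:split} and~\eqref{eq:D} we obtain, for every $i$ in team $k$,
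\begin{align*}
V_i(z)-V_i(\one)&=\omega\bigl(\lambda_k\psi_i+O^*(p^3)\bigr),\\
S_i(z)-S_i(\one)&=\omega\Bigl(\lambda_k\psi_i+p^2\sum_{j<i}j\xi_j+O^*(p^3)\Bigr).
\end{align*}
By~\eqref{eq:kappa}, $G_i(\one)=\omega p^2\gamma_iV_i(\one)$. Subtracting $G_i(\one)$ from~\eqref{eq:G} gives the identity
\begin{equation}\label{eq:identity}
G_i(z)=\omega p^2\gamma_iV_i(\one)-2\omega\xi_iV_i(z)+(\kappa_i-2)\bigl(V_i(z)-V_i(\one)\bigr)+S_i(z)-S_i(\one).
\end{equation}
Substituting the two estimates and~\eqref{eq:V} yields
\[
G_i/\omega=(1-\alpha_i)(\lambda_k\psi_i-2\xi_i)+p^2\Bigl(\gamma_i+\sum_{j<i}j\xi_j\Bigr)+O^*(p^3).
\]
The left side is at most $p^3$ in absolute value. Divide by $1-\alpha_i=1-O^*(p^2)$ and use $\lambda_k=1-p^2d_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pareto}]
The gain $\Delta_i=\E[(z_iB_i-\max_{j\ne i}z_jB_j)_+]$ is strictly increasing in $z_i$, since $i$ is sometimes the only buyer with a positive value.

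We claim that $U_i$ is strictly decreasing in $z_i$ on the part of $Z$ where $z_i\ge1-O(\omega)$. In~\eqref{eq:split}, only the duel terms of $V_i$ depend on $z$. The logarithm of a wide value has density at most $(1+2\omega)/(4\omega)$. So by~\eqref{eq:duel}, $V_i$ is Lipschitz in $z_i$ on this region, with slope at most $\lambda_k(1+O(\omega))$. By~\eqref{eq:V}, the slope of $U_i=(\kappa_i-z_i)V_i$ is at most
\[
-(1-\alpha_i)+(1-\alpha_i)\lambda_k+O^*(p^3)=-(1-\alpha_i)p^2d_k+O^*(p^3).
\]
This is negative because $d_k\ge1$, which proves the claim.

Let $x$ be a fixed point. By Lemma~\ref{lem:linear}, $z=\one+O(\omega)$, and so $U_i=\Delta_i=1+O^*(p)$. Lowering $z_i$ lowers $\Delta_i$. Raising it within $Z$ lowers $U_i$, by the claim. Raising it beyond $Z$ also lowers $U_i$, since then
\[
U_i\le(\kappa_i-z_i)\,\E B_i\le1-\frac1{10N^2}+O^*(p).
\]
So $x_i$ is the unique maximizer of $\min(U_i,\Delta_i)$.

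Conversely, suppose each $x_i$ is a maximizer. By~\eqref{eq:crude}, the share $1/2$ makes both gains at least $1-O^*(p)$, so the same holds for $x_i$. Since $U_i\le(\kappa_i-z_i)\E B_i$ and $\Delta_i\le z_i\E B_i$, it follows that $z_i=1+O^*(p)$. Thus $z$ is in the interior of $Z$. If $G_i>0$, a small increase in $z_i$ would raise the minimum. So all $G_i\le0$, and~\eqref{eq:local} gives $\min_iz_i\ge1-O(\omega)$. If now $G_i<0$, a small decrease in $z_i$ would raise the minimum, by the claim. Hence all $G_i=0$. Every buyer wins with positive probability, so $x$ is admissible.
\end{proof}

\section{Proof of Hardness for Correlated Values}
\label{app:corr}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $1/p$ be a large integer constant and let $\omega=p^3$. Implied constants below depend on neither $p$ nor $N$. Team $k$ consists of two buyers $k^+$ and $k^-$. For $A_{kk'}\ne0$, let $j(k,k')$ be the member of team $k'$ whose sign is that of $A_{kk'}$. Put
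\[
\alpha_{k^+}=p^2\sum_{k'}|A_{kk'}|,\qquad\gamma_{k^+}=q_k,\qquad\alpha_{k^-}=\gamma_{k^-}=0.
\]
The types have probabilities proportional to the following weights. Buyers not mentioned in a type have value zero in it.
\begin{enumerate}
\itemsep-2pt
\item For each buyer $i$, a type of weight $1-4\alpha_i$ in which $i$ is narrow at level $1$.
\item For each $k$, a duel of weight $4\omega$ in which $k^+$ is narrow and $k^-$ is wide, both at level $1$.
\item For each $A_{kk'}\ne0$, a type of weight $p^2|A_{kk'}|$ in which $k^+$ is narrow at level $3$ and $j(k,k')$ is narrow at level $1$.
\end{enumerate}
Define $\kappa_i$ by~\eqref{eq:kappa}, so that $\kappa_i=2+O(p^2)$. We multiply $V_i$, $S_i$ and $G_i$ by the total weight, which is $O(N)$; this does not affect $\kappa_i$. Since $\OPT=O(1)$, an $\epsilon$-fixed point has $\sum_i|G_i|=O(\epsilon N)$.

Admissible shares have $1-O(p^2)\le z_i\le2+O(p^2)$, so the buyer at level $3$ always wins a type of the third kind. Hence $V_i=1-\alpha_i+O(\omega)$ and $S_i=D_i(z)+O(\omega)$, where the $O(\omega)$ terms come only from the duel, and
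\[
D_{k^+}(z)=p^2\sum_{k'}|A_{kk'}|\,z_{j(k,k')},\qquad D_{k^-}(z)=0.
\]
It follows that $\kappa_i-1=1-\alpha_i+O(p^3)$, and that~\eqref{eq:Gcrude} holds for all admissible shares.

Call a player {\em good} if $|G_i|\le p^6$ for both of its buyers. Measure distance between players in the graph of nonzero entries of $A$, which has bounded degree. Fix a player $k$.
\begin{itemize}
\itemsep-1pt
\item If $k$ is good, then~\eqref{eq:Gcrude} gives $z_i=1+O(p^2)$ on team $k$.
\item If all players within distance $1$ of $k$ are good, then $D_i(z)-D_i(\one)=O(p^4)$ on team $k$. So~\eqref{eq:Gcrude} gives $\xi_i=O(1)$ there.
\item If all players within distance $2$ are good, then $\xi=O(1)$ on team $k$ and its neighbors. The duel computation in the proof of Lemma~\ref{lem:linear} and identity~\eqref{eq:identity} now give
\[
\phi_{k^+}=p^2\Bigl(q_k+\sum_{k'}|A_{kk'}|\,\xi_{j(k,k')}\Bigr)+O(p^3),\qquad\phi_{k^-}=O(p^3).
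\]
So Lemma~\ref{lem:decode} applies to team $k$ with $\phi=O(p^2)$.
\item If all players within distance $3$ are good, that lemma also applies to the neighbors of $k$. Then $\phi_{k^+}-\phi_{k^-}=p^2(q+Au)_k+O(p^3)$, and $k$ is satisfied if $p$ is small enough.
\end{itemize}

If every equation holds within $\epsilon\,\OPT/n$, then all $|G_i|=O(\epsilon)$. For a small constant $\epsilon$, all players are then good and hence satisfied. This proves the first claim. At an $\epsilon$-fixed point, only $O(\epsilon N/p^6)$ players fail to be good, so only $O(\epsilon N/p^6)$ fail to be satisfied. For a small constant $\epsilon$, this is at most a $\delta_0$ fraction of the $N/2$ players. With Theorem~\ref{thm:exist}, this proves the second claim.
\end{proof}

\end{document}
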